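\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}

\title{A finitely based permutation class that is universal for random generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a permutation class $\U$, defined by finitely many excluded patterns, whose random generation is as hard as that of any combinatorial class. Let $\A$ be any family of objects that can be recognized in polynomial time. From a uniform permutation of $\U$ of size polynomial in $n$, a deterministic polynomial-time algorithm extracts an exactly uniform object of $\A$ of size $n$, except with negligible probability. Hence all finitely based permutation classes have efficient uniform samplers if and only if all such families do. Unless $\mathsf{NEXP}$ collapses to randomized exponential time, $\U$ has no efficient sampler, even a very approximate one.
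\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A permutation class is usually given by a finite list of excluded patterns. From this list, one would like to count the permutations of the class and to draw them at random. Bassino, Bouvel, Pierrot, Pivoteau and Rossin~\cite{BBPPR}, building on~\cite{AA05}, automated both tasks for classes with finitely many simple permutations. Their algorithms lead from the basis to a combinatorial specification, and from there to a uniform sampler. They raise the problem of going beyond these classes.

For exact counting, Garrabrant and Pak~\cite{GP16} showed that no efficient general method should be expected. This leaves random generation open. A sampler only has to reproduce typical permutations, and many families that are hard to count are easy to sample.

This article determines the worst-case difficulty of random generation in a fixed finitely based class. We exhibit one such class whose typical permutations contain uniform samples of \emph{every} efficiently recognizable combinatorial family, in an easily readable form.

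Section~\ref{sec:background} collects definitions and standard tools. Section~\ref{sec:context} states the results and compares them with earlier work. The construction then takes three steps. Section~\ref{sec:grid} defines a family of gridded permutations that can carry tilings. Section~\ref{sec:typical} proves that almost all of them do carry complete tilings. Section~\ref{sec:basis} replaces this family by a finitely based class. The proofs are completed in Section~\ref{sec:proof}, and Section~\ref{sec:ex} gives examples.

\section{Some background on permutation classes and random samplers}
\label{sec:background}

\subsection{Patterns and classes}

We identify a permutation $\sigma$ with its set of \emph{points} $(i,\sigma_i)$. A \emph{pattern} of $\sigma$ is a permutation order-isomorphic to a subset of these points. A \emph{permutation class} is a set of permutations closed under taking patterns. It is \emph{finitely based} if it is the set $Av(B)$ of permutations having no pattern in some finite set $B$.

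A permutation is \emph{layered} if it is a direct sum of decreasing permutations, called its \emph{layers}. The layered permutations form the class $Av(231,312)$. In particular $3142$ is not layered.

\begin{theo}[Marcus and Tardos~\cite{MT04}]\label{thm:MT}
For every permutation $\tau$ there is a constant $c$ with the following properties. An $m\times m$ zero-one matrix with no set of ones forming the pattern $\tau$ has at most $cm$ ones, and $Av(\tau)$ has at most $c^m$ permutations of size $m$.
\end{theo}

\subsection{Recognizable families and their samplers}

\begin{defi}
A \emph{recognizable family} is a sequence $\A=(\A_n)_{n\ge2}$ of sets of binary words such that the words of $\A_n$ have length at most $n^c$ for some constant $c$, and membership in $\A_n$ can be decided in time polynomial in $n$.
\end{defi}

Every finitely based permutation class, graded by size, is a recognizable family.

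\begin{defi}
A \emph{uniform sampler} for $\A$ is a randomized algorithm that, given $n$, runs in time polynomial in $n$ and returns an element of $\A_n$ or the failure symbol $\bot$. All elements of $\A_n$ must be equally likely, and $\bot$ must have probability at most $1/2$ when $\A_n\ne\emptyset$.

An \emph{almost uniform sampler} is given $n$ and $\varepsilon>0$, and runs in time polynomial in $n$ and $1/\varepsilon$. When $\A_n\neq\emptyset$, its output must be within total variation distance $\varepsilon$ of the uniform distribution on $\A_n$.
\end{defi}

\subsection{From recognizable families to tilings}
\label{ssec:tilings}

Let $\Sigma=\{0,1\}^3$. We read a word $w\in\Sigma^s$ as a triple $(x,y,z)$ of binary words of length $s$, and also view $x,y,z$ as integers, most significant bit first. For fixed $z$ of length $s\ge1$, the words $(x,y,z)$ form a $2^s\times2^s$ array, the \emph{square} $z$. In it, $(x+1,y,z)$ is the \emph{right neighbor} of $(x,y,z)$, and $(x,y+1,z)$ is its \emph{upper neighbor}. The \emph{input symbol} of $w$ is $z_i$ if $x=2^{s-i}$, and is blank if $x$ is not a power of two.

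Fix a deterministic finite automaton on $\Sigma$ whose state after reading $w$ determines the input symbol of $w$, and the sides of its square on which $w$ lies. We call this state the \emph{state of $w$}. The initial state is $q_0$, and transitions are written $q\cdot a$.

A \emph{tile system} consists of a finite set $T$, a subset $T_q\subseteq T$ for each state $q$, and horizontal and vertical compatibility relations on $T$. A \emph{$z$-tiling} gives each word of the square $z$ a tile in $T_q$, where $q$ is the state of that word, so that neighbors receive compatible tiles. The next lemma is a form of the classical encoding of computations by tilings; see~\cite{vEB97}.

\begin{lem}\label{lem:tiles}
There is a tile system with the following property. For every recognizable family $\A$ and every $n\ge 2$, there are a word $z(n)$ of length $O(\log n)$ and a bijection from the $z(n)$-tilings onto $\A_n$. For fixed $\A$, both are computable in time polynomial in $n$.
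\end{lem}

\begin{proof}
Let $M$ be the following nondeterministic Turing machine, with tape cells $0,1,2,\dots$. Using a second track as workspace, it reads cells $1,2,4,8,\dots$ until it has read a self-delimiting code of a triple $(e,c,n)$. Here $e$ is a deterministic program, and $c,n$ are integers in binary. It then guesses a word of length at most $n^c$, each word in exactly one way, and accepts if $e$ accepts this word together with $n$. After accepting it idles, and after rejecting it has no move.

A tile describes one tape cell during one step. It records the content of the cell before and after the step, including the state if the head is there, and the transition used there, if any. It also records the state and direction of a head crossing either boundary of the cell. We keep the tiles consistent with the transitions of $M$, and compatibility means agreement on the common side.

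The sets $T_q$ impose three conditions. The bottom side shows the input symbols, with a single head, on cell $0$ and in the initial state. Nothing crosses the left and right sides. No non-accepting state appears on the top side. By induction on the rows, $z$-tilings correspond bijectively to the runs of length $2^s$ that stay in the first $2^s$ cells and accept.

Let $e$ decide membership in $\A$, and let $c$ be as in the definition. The code of $(e,c,n)$ has length $O(\log n)$, and on this code every run of $M$ accepts or rejects within $n^{O(1)}$ steps. Let $z(n)$ be the reversed code, preceded by enough zeros for $2^s$ to exceed this bound. The accepting runs are in bijection with the guessed words that belong to $\A_n$.
\end{proof}

This tile system is fixed from now on.

\section{Our results in context}
\label{sec:context}

\subsection{Statements, and comparison with earlier work}

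We write $\U_N$ for the set of permutations of size $N$ in $\U$.

\begin{theo}\label{thm:main}
There is a finitely based permutation class $\U$ with the following property. For every recognizable family $\A$, there are an integer $b$ and maps
\[
\Phi_{n,N}:\U_N\longrightarrow\A_n\cup\{\bot\}\qquad(n\ge2,\ N\ge n^b),
\]
computed by one deterministic algorithm in time polynomial in $N$, such that:
\begin{enumerate}
\item all elements of $\A_n$ have the same number of preimages;
\item if $\A_n\neq\emptyset$, then $\bot$ has at most $2^{-\sqrt N}|\U_N|$ preimages.
\end{enumerate}
\end{theo}

\begin{cor}\label{cor:equiv}
The following are equivalent:
\begin{enumerate}
\item $\U$ has a uniform sampler;
\item every finitely based permutation class has a uniform sampler;
\item every recognizable family has a uniform sampler.
\end{enumerate}
The same equivalence holds for almost uniform samplers.
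\end{cor}

Below, $\mathsf{REXP}$ denotes randomized exponential time with one-sided error.

\begin{cor}\label{cor:hard}
Suppose that a randomized algorithm runs in time polynomial in $N$, and satisfies one of the following for all large $N$:
\begin{enumerate}
\item its output is within total variation distance $1-N^{-c}$ of the uniform distribution on $\U_N$, for some constant $c$;
\item its output lies in $\U_N$ and has entropy at least $\log_2|\U_N|-\frac12\sqrt N$.
\end{enumerate}
Then every unary language in $\mathsf{NP}$ is in $\mathsf{RP}$, and $\mathsf{NEXP}=\mathsf{REXP}$.
\end{cor}

Theorem~\ref{thm:main} and Corollary~\ref{cor:equiv} are unconditional. Ruling out samplers does require a complexity assumption: if $\mathsf{NP}=\mathsf{RP}$, then every recognizable family has an almost uniform sampler~\cite{JVV86}.

\medskip

The earlier results that we know on random generation in permutation classes are positive. Specifications give samplers through the recursive and Boltzmann methods~\cite{FZV94,DFLS04}. They are computed in~\cite{BBPPR} for all classes with finitely many simple permutations, and are found by automated search for many other classes in~\cite{CE22}. \'Ulfarsson~\cite{Ulf26} recently gave a polynomial-time sampler for $Av(12453)$.

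The closest negative result is that of Garrabrant and Pak~\cite{GP16}, who simulate machines by excluded patterns. They prove that if the parity of the number of permutations of size $n$ can be found in polynomial time for every finitely based class, then $\mathsf{EXP}=\oplus\mathsf{EXP}$. A parity can be changed by a single permutation, so this does not constrain almost uniform samplers. Bodirsky and Elsheikh~\cite{BE26} give a fixed basis for which it is $\mathsf{NP}$-complete to extend a given permutation by new maxima. There the hard instance is supplied as part of the input.

In Theorem~\ref{thm:main}, the only input of the sampler is a size, and the hard information must be present in almost every permutation. This is the main difficulty. A class is closed under deleting points, so along with a correct computation it contains all the incomplete versions of that computation. Excluded patterns cannot require anything to be present. We have to arrange that the complete computations outnumber all the others.

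Several ingredients come from elsewhere. Paths of monotone cells carry information in the reductions of Jel\'inek, Opler and Pek\'arek~\cite{JOP21}. Our design is guided by Bevan's theorem~\cite{Bev15} that the growth rate of a monotone grid class is the squared spectral radius of its row-column graph, so that attaching a cell to a connected grid increases the growth rate. The upper bound in Lemma~\ref{lem:ratio} adapts an argument of B\'ona~\cite{Bon26}. Completeness among problems whose only input is a size goes back to Valiant~\cite{Val79}, in the setting of counting.

\subsection{An algorithmic chain from a permutation of $\U$ to an object of $\A$}
\label{ssec:chain}

The map $\Phi_{n,N}$ is computed in three steps. The terms used here are defined in Sections~\ref{sec:grid} and~\ref{sec:typical}.

\smallskip
\noindent\textbf{First step: Finding the gridding.}
Try all placements of the lines of a fixed grid on $\sigma$. If none gives a framed admissible gridding, return $\bot$. There is at most one such gridding (Lemma~\ref{lem:anchor}).

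\smallskip
\noindent\textbf{Second step: Reading a square.}
Compute the layers of the cells and their addresses. If some word of the square $z(n)$ has no site, or has a site without a tile, return $\bot$.

\smallskip
\noindent\textbf{Third step: Decoding.}
The tiles now form a $z(n)$-tiling (Proposition~\ref{prop:legal}). Return the corresponding element of $\A_n$.

\subsection{Perspectives}

The basis of $\U$ is enormous, and our method says nothing about the difficulty of classes with a single excluded pattern, such as $Av(1324)$. We also do not know whether a universal class can be chosen substitution-closed.

\section{Gridded permutations that carry tilings}
\label{sec:grid}

In this section we fix a grid, and a set of local rules for the permutations drawn on it. Each such permutation contains a rooted tree, and Proposition~\ref{prop:legal} describes the trees that occur.

\subsection{The grid}

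Rows and columns are called \emph{strips}. Some cells are \emph{open}. Each open cell is oriented: one of its two strips is its \emph{source}, and the other is its \emph{target}. We write $S\to S'$ for the cell with source $S$ and target $S'$.

The \emph{inner} strips and cells are the following:
\begin{itemize}
\item a row $R$, a column $E$, and the cell $E\to R$;
\item for each triple $\ell=(q,a,i)$, with $q$ a state, $a\in\Sigma$ and $1\le i\le5$, two columns $C_\ell,C'_\ell$, a row $R_\ell$, and four cells $R\to C_\ell\to R_\ell\to C'_\ell\to R$, which form the \emph{link} $\ell$;
\item for each tile $\tau$, a column $C_\tau$ and the \emph{tile cell} $R\to C_\tau$.
\end{itemize}

Rows are numbered from the top and columns from the left, starting at $0$. We give the inner rows the numbers $2,4,6,\dots$, and likewise the inner columns, with $E$ as column $2$. We then open the \emph{frame cells}:
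\begin{itemize}
\item the cells of row $0$ in columns $0$, $2$ and all odd columns, with source row $0$;
\item the cells of column $0$ in all odd rows, with source column $0$.
\end{itemize}

Let $D$ be the number of cells opened so far, and put $\Lambda=4^{D+2}D^2$. Finally, we append $2\Lambda$ columns on the right. In each of the $\Lambda$ new odd columns we open the cell of row $0$, with source row $0$. These further frame cells are the \emph{padding cells}.

Let $\rho$ be the number of strips. Row $0$ has $p>2D$ open cells, and every other row has at most $D$. Column $0$ has $p'$ open cells, with $5\le p'\le p$, and every other column has at most two.

\subsection{Layers, clusters and words}

A \emph{gridding} of a permutation assigns its points to open cells, consistently with the order of the rows and of the columns, so that each cell holds a layered permutation. The \emph{layers} of a gridded permutation are those of its cells.

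Two layers of a row \emph{overlap} if the intervals spanned by their values intersect. In a column we use positions instead. The \emph{clusters} of a strip are the connected components of its overlap relation, with one exception: row $0$ and column $0$, when nonempty, each form a single cluster. The clusters of a strip span disjoint intervals, and we order them from bottom to top or from left to right.

Every layer belongs to two clusters: its \emph{tail}, in the source of its cell, and its \emph{head}, in the target. We require:
\begin{equation}\tag{A}\label{eq:A}
\text{no cluster contains two layers of the same cell, or is the head of two layers.}
\end{equation}
In particular, every frame cell holds a decreasing permutation.

Assume~\eqref{eq:A}. A layer $e$ is the \emph{parent} of a layer $f$ if the head of $e$ is the tail of $f$. The layers of row $0$ have \emph{depth} $1$, the children of a layer of depth $j$ have depth $j+1$, and all other layers have infinite depth. The \emph{address} of a layer of finite depth lists the cells of its ancestors and its own cell, starting from row $0$. By~\eqref{eq:A}, distinct layers have distinct addresses. Padding layers have no children, so the number of possible addresses of length at most $j$ is at most
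\begin{equation}\label{eq:bj}
b_j:=\Lambda+2D^j.
\end{equation}
For layers with the same target strip, $e\prec f$ means that the head of $e$ precedes the head of $f$. Two distinct such layers are always comparable.

We now separate this structure from the individual points.

\begin{defi}
A \emph{layout} consists of an ordered finite set of clusters in each strip, at most one in each of row $0$ and column $0$, and a set of layers, each with a cell, a tail in its source and a head in its target. Every cluster must meet a layer, condition~\eqref{eq:A} must hold, and the layers of each cell must have their tails and their heads in the same order.

A \emph{filling} gives each cluster a word, whose letters are the cells of the layers meeting it. The letter of a layer must occur the same positive number of times in its tail and in its head. Outside row $0$ and column $0$, every word must be \emph{connected}: it is not a concatenation of two nonempty words with no common letter.
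\end{defi}

Gridded permutations satisfying~\eqref{eq:A} are in bijection with filled layouts. In one direction, we read the points of each cluster in order and record their cells. In the other, the words give the order of the points in each strip, and the $i$-th point of a layer from the left is its $i$-th point from the top.

\subsection{The rules}

A \emph{station} is a layer with target $R$. It \emph{has tile} $\tau$ if it has a child in the cell $R\to C_\tau$.

For stations $u,v$ and $a\in\Sigma$, we write $u\xrightarrow{a}v$ if, for some state $q$, one reaches $v$ from $u$ by passing from parent to child through the twenty cells of the links $(q,a,1),\dots,(q,a,5)$. Then $v$ is called a \emph{site}, with state $q\cdot a$. The four stations strictly between $u$ and $v$ on this path are the \emph{markers} $\mu_1(v),\dots,\mu_4(v)$. For sites $u,v$ we define
\[
H(u,v)\iff\mu_1(u)\prec v\prec\mu_2(u),\qquad
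V(u,v)\iff\mu_3(u)\prec v\prec\mu_4(u).
\]

\begin{defi}
A gridded permutation is \emph{admissible} if it satisfies~\eqref{eq:A} and the following rules.
\begin{itemize}
\item[(R1)] The children of a station in $E\to R$ start links $(q_0,a,1)$. For $i<5$, the children of a station ending the link $(q,a,i)$ start the link $(q,a,i+1)$. The children of a station ending the link $(q,a,5)$ start links $(q\cdot a,a',1)$, or lie in the cells of tiles of $T_{q\cdot a}$.
\item[(R2)] If $u\xrightarrow{(0,\beta,\gamma)}u'$ and $u\xrightarrow{(1,\beta,\gamma)}v'$, then $H(u',v')$. If $H(u,v)$, $u\xrightarrow{(1,\beta,\gamma)}u'$ and $v\xrightarrow{(0,\beta,\gamma)}v'$, then $H(u',v')$.
\item[(R3)] The relation $H$ is a partial injection. Moreover $H(u,v)$ fails if the state of $u$ indicates the right side of a square, or if the state of $v$ indicates the left side.
\item[(R4)] A station has at most one tile. If $H(u,v)$ and both sites have tiles, then these tiles are horizontally compatible.
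\end{itemize}
Rules (R2)--(R4) are also imposed on $V$, exchanging the first two coordinates of $\Sigma$ and the horizontal and vertical directions.
\end{defi}

The rules depend only on the layout, and involve only layers of inner cells. They forbid finitely many \emph{configurations}, each made of boundedly many layers with prescribed cells, parent relations and relations $\prec$. For (R2), note that the failure of $H(u',v')$ means $v'\prec\mu_1(u')$ or $\mu_2(u')\prec v'$, since sites and markers lie in different cells.

\begin{lem}\label{lem:local}
Every subset of an admissible gridded permutation is admissible. There is a constant $K_0\ge3$ such that every non-admissible gridded permutation has a non-admissible subset of at most $K_0$ points.
\end{lem}

\begin{proof}
The layers of a subset are the nonempty traces of the original layers, and each of its clusters lies in an original cluster. So~\eqref{eq:A} passes to subsets, and a parent relation in the subset holds in the whole. If $e\prec f$ in the subset, then the original heads are distinct by~\eqref{eq:A}, and they come in the same order. Thus a forbidden configuration in the subset gives one in the whole.

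For the second claim, note that the two extreme points of a layer determine the intervals that it spans. Suppose that~\eqref{eq:A} fails. In row $0$ or column $0$, two points witness this. In any other strip, take a shortest chain of overlapping layers that joins an offending pair. Its interior layers lie in distinct cells, so its length is bounded, and we keep the extreme points of its layers.

Suppose instead that~\eqref{eq:A} holds and a forbidden configuration occurs. We keep the extreme points of all layers in the heads and tails of the layers involved. By~\eqref{eq:A} these are boundedly many points, and the configuration persists.
\end{proof}

\subsection{The trees that occur}

Call an address \emph{regular} if it obeys (R1). Each nonempty $w\in\Sigma^*$ determines a regular address $[w]$ of a site: start with the cells $\text{row }0\to E\to R$, then follow five links for each letter of $w$. This address has length $20|w|+2$, the state of the site is that of $w$, and all sites of finite depth arise in this way.

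A finite set of regular addresses is \emph{legal} if it is closed under nonempty prefixes, gives each site at most one tile, and gives compatible tiles to neighboring words whenever both have one. Legality imposes no condition between different squares.

\begin{prop}\label{prop:legal}
\leavevmode
\begin{enumerate}
\item In an admissible gridded permutation, let $[w]$ and $[w']$ be present. If $w'$ is the right (resp.\ upper) neighbor of $w$, then $H([w],[w'])$ (resp.\ $V([w],[w'])$) holds. Consequently, the set of addresses is legal.
\item Every legal set is the set of addresses of a \emph{standard layout}, which obeys the rules and has no layer of infinite depth.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We treat $H$, by induction on $|w|$. Let $w=(x,y,z)$. If $x$ is even, then $w$ and $w'$ differ only in their last letter, and the first part of (R2) applies. If $x$ is odd, then deleting their last letters gives two nonempty neighboring words. Their sites are present, being ancestors, and the second part of (R2) applies. Legality now follows from (R1) and (R4).

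(2) For $w=(x,y,z)$ of length $s\ge0$, put $\nu(w)=8^s+4^sz+2^sy+x$. This orders words lexicographically by $(s,z,y,x)$. Hence, for each letter $a$,
\begin{equation}\label{eq:mono}
\nu(w)<\nu(w')\implies\nu(wa)<\nu(w'a).
\end{equation}
We order the clusters by giving them real coordinates. In $R$, the head of the station in $E\to R$ is at $1$, and the head of $[w]$ is at $\nu(w)$. The heads of the markers of $[w]$ are placed as follows:
\[
\mu_1,\mu_2\text{ at }
\begin{cases}\nu(w)+1\mp\frac14&\text{if }x<2^s-1,\\[2pt] \nu(w)+\frac12\mp\frac18&\text{otherwise,}\end{cases}
\qquad
\mu_3,\mu_4\text{ at }
\begin{cases}\nu(w)+2^s\mp\frac18&\text{if }y<2^s-1,\\[2pt] \nu(w)+\frac12\mp\frac1{16}&\text{otherwise.}\end{cases}
\]
The other heads in the five links leading to $[w]$, and the head of its tile, are placed at $\nu(w)$ in their own strips. Each remaining strip has at most one cluster. Of all these clusters, we keep those required by the given legal set.

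The eight formulas for markers have distinct nonzero fractional parts, and each is strictly increasing in $\nu(w)$. So the coordinates in $R$ are distinct. All the layers in a cell of a link $(q,a,i)$ lead to words with the same last letter and the same state, so the same formulas apply to all of them. Together with~\eqref{eq:mono}, this shows that their tails and heads come in the same order. This is also clear for tile cells. We have therefore defined a layout.

In this layout, $H$ and $V$ are exactly the neighbor relations between the sites present. Rules (R2)--(R4) follow, and (R1) holds by regularity.
\end{proof}

\section{The shape of a typical admissible permutation}
\label{sec:typical}

Let $\G_N$ be the set of admissible gridded permutations of size $N$, and let $g_N=|\G_N|$. Probabilities refer to the uniform distribution on $\G_N$. We say that the square $z$ is \emph{complete} in $\sigma$ if all its words have sites, and all these sites have tiles. The main result of this section is the following.

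\begin{prop}\label{prop:complete}
There is $\alpha>0$ such that the following holds for all large $N$. If $1\le|z|\le\alpha\log N$ and a $z$-tiling exists, then the square $z$ is complete with probability at least $1-2^{-2\sqrt N}$.
\end{prop}

We first show that a typical permutation has few layers, so that little information is lost in replacing its layout by a standard one. We then show that much more is gained by adding a missing layer.

\subsection{Comparing consecutive sizes}

A gridded permutation is determined by the sequence of cells of its points in order of position, the same sequence in order of value, and the set of points that start a layer. Hence
\begin{equation}\label{eq:crude}
\text{at most $(2d^2)^m$ gridded permutations of size $m$ lie in $d$ given cells.}
\end{equation}
In particular, some permutation $\tau_0$ has no gridding.

\begin{lem}\label{lem:ratio}
There is a constant $G$ such that $\Lambda g_N\le g_{N+1}\le Gg_N$ for all $N$.
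\end{lem}

\begin{proof}
For the lower bound, add a new maximum at the left end of any one of the $\Lambda$ padding cells.

For the upper bound we follow~\cite[Lemma~6.1]{Bon26}. Let $c$ be an integer given by Theorem~\ref{thm:MT} for $\tau_0$. Cut the diagram of an element of $\G_{N+1}$ into boxes of side $4c$. At most $c\lceil(N+1)/4c\rceil$ boxes are nonempty. So, for large $N$, at least half of the points share their box with another point. Delete such a point, and mark a remaining point of its box. The result is a marked element of $\G_N$, from which the position, value and cell of the deleted point can be recovered in $O(1)$ ways. Thus $(N+1)g_{N+1}=O(Ng_N)$.
\end{proof}

\subsection{Few points are deep}

Let $m_j$ be the number of points of $\sigma\in\G_N$ in layers of depth greater than $j$, possibly infinite. Thus $m_0=N$. For $j\ge1$, let $\sigma^{\le j}$ be obtained by deleting these points.

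A cluster that contains a deleted layer contains at most one retained layer, and that layer has depth exactly $j$. Indeed, if the cluster is the tail of a retained layer, or the head of a layer of depth less than $j$, then all its layers are retained. It follows that the retained layers keep their addresses in $\sigma^{\le j}$.

\begin{lem}\label{lem:deep}
For $j\ge1$ and $m\ge b_j$, the probability that $m_j=m$ and $m_{j-1}\le Dm$ is at most $2^{-m}$.
\end{lem}

\begin{proof}
There are at most $g_{N-m}\le\Lambda^{-m}g_N$ choices for $\sigma^{\le j}$. The deleted points avoid the padding cells, so by~\eqref{eq:crude} they form one of at most $(2D^2)^m$ gridded permutations. It remains to merge the two sets of points in each direction.

For a deleted point, consider the nearest retained point below it, if there is one. If both lie in the same row cluster, then the retained point has depth $j$. Otherwise it is the highest retained point of its row cluster, hence the highest point of its layer. So all deleted points lie in a set of gaps between values that is determined by $\sigma^{\le j}$, and whose size is at most
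\[
(m_{j-1}-m)+b_j+1\le Dm+1.
\]
This leaves at most $\binom{Dm+m}{m}\le2^{(D+1)m}$ vertical merges, and the same bound holds horizontally. The probability is thus at most $(2D^2\,4^{D+1}/\Lambda)^m=2^{-m}$.
\end{proof}

From now on $N$ is large. Summing Lemma~\ref{lem:deep} for $j=1$ over $m\ge N/D$ gives
\begin{equation}\label{eq:root}
\Pr(\text{row $0$ has fewer than $N/2$ points})\le2^{1-N/D}.
\end{equation}

Put $J=\lfloor\log_D\sqrt N\rfloor$, so that $b_J\le3\sqrt N$ by~\eqref{eq:bj}. Call $\sigma$ \emph{tame} if row $0$ has at least $N/2$ points and $m_J\le D\sqrt N$. The \emph{profile} of $\sigma$ consists of the set of addresses of $\sigma^{\le J}$, together with the words in $\sigma^{\le J}$ of row $0$ and of the head of each address. It does not record the order of the clusters.

\begin{lem}\label{lem:tame}
The probability that $\sigma$ is not tame is at most $N2^{-3\sqrt N}$. The number of tame elements of $\G_N$ with a given profile is at most $W=\exp(O(\sqrt N\log N))$.
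\end{lem}

\begin{proof}
By Lemma~\ref{lem:deep}, except with probability at most $J2^{1-3\sqrt N}$, we have $m_j\le\max(3\sqrt N,m_{j-1}/D)$ for all $1\le j\le J$. Then $m_J\le\max(3\sqrt N,N/D^J)\le D\sqrt N$. With~\eqref{eq:root}, this proves the first claim.

To recover a tame $\sigma$ from its profile, we order at most $3\sqrt N$ heads. We then insert at most $D\sqrt N$ points, each in at most $DN^2$ ways.
\end{proof}

\subsection{Inserting points}
\label{ssec:insert}

Put $\theta=\frac14(4G)^{-2p}$. Consider a cluster whose word has length at least $m$, and a word $u$ of length $\lambda\le2p$ on the cells of its strip. Let $t=\lceil\theta m\rceil$.

To \emph{insert $u$}, choose $t$ of the first $m-1$ gaps between consecutive letters, and put a copy of $u$ in each. At the other end of each layer concerned, restore the balance by repeating the first occurrence of its letter. If such a layer did not exist, create it, with a new cluster as its head. For the corner cell $(0,0)$, the letters of a newly created layer are instead appended to the word of column $0$. In all our uses, a created layer has the given cluster as its tail.

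Inserting letters in interior gaps preserves connectedness, and so does repeating a letter. The result is therefore a filling.

Suppose that the original word had fewer than $t$ occurrences of $u$ as a factor. Each inserted copy meets at most $2\lambda-1$ occurrences in the new word, which therefore has at most $2\lambda t$ occurrences. The operation can be undone once the inserted copies are identified. Thus:
\begin{equation}\label{eq:undo}
\text{there are $\tbinom{m-1}{t}$ insertions, and each result can be undone in at most $4^{\lambda t}$ ways.}
\end{equation}
For large $m$ we have $(m-1)/t\ge1/(2\theta)$, and hence
\begin{equation}\label{eq:gain}
\binom{m-1}{t}\ge\Big(\frac{m-1}{t}\Big)^t\ge2^t(4G)^{\lambda t}.
\end{equation}

Our first application concerns the frame. Let $e_1,\dots,e_p$ be the open cells of row $0$ from left to right, and $e'_1,\dots,e'_{p'}$ those of column $0$ from bottom to top. Put $u_{\mathrm{row}}=(e_1\cdots e_p)^2$ and $u_{\mathrm{col}}=(e'_1\cdots e'_{p'})^2$. Call $\sigma\in\G_N$ \emph{framed} if the word of row $0$ has $\rho$ disjoint occurrences of $u_{\mathrm{row}}$, and the word of column $0$ has $\rho$ disjoint occurrences of $u_{\mathrm{col}}$.

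\begin{lem}\label{lem:framed}
There is $\eta>0$ such that, for large $N$, the probability that $\sigma$ is not framed is at most $2^{-\eta N}$.
\end{lem}

\begin{proof}
Take $m=\lceil N/2\rceil$, $t=\lceil\theta m\rceil$ and $\lambda=2p$. Let $\B$ be the set of those $\sigma$ whose row $0$ has at least $m$ points, but fewer than $t$ occurrences of $u_{\mathrm{row}}$. Insert $u_{\mathrm{row}}$, placing any new cluster last in its strip. The result is admissible, since the relations between layers of inner cells are unchanged. By~\eqref{eq:undo} and Lemma~\ref{lem:ratio},
\[
|\B|\binom{m-1}{t}\le4^{\lambda t}g_{N+\lambda t}\le(4G)^{\lambda t}g_N.
\]
By~\eqref{eq:gain}, $\B$ has probability at most $2^{-t}$.

If $u_{\mathrm{row}}$ occurs at least $t$ times, then the corner cell, and hence column $0$, has at least $t$ points. Let $t'=\lceil\theta t\rceil$. The same argument in column $0$ shows that, with probability at most $2^{-t'}$, the corner cell has at least $t$ points while $u_{\mathrm{col}}$ occurs fewer than $t'$ times.

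By~\eqref{eq:root}, both words therefore occur a linear number of times, except with exponentially small probability. Among so many occurrences, $\rho$ are disjoint.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:complete}}

Let $t_0=\lceil N/2\rceil$ and $t_i=\lceil\theta t_{i-1}\rceil$. Put $L=20|z|+3$. We choose $\alpha$ so small that, for large $N$, we have $L\le J$ and $t_L\ge N^{2/3}$.

\smallskip
\noindent\emph{The sites are present.}
Let $\pi$ be a prefix, of length $i\ge1$, of the address of a site of the square $z$. Let $\B_\pi$ be the set of tame $\sigma$ in which the layer $\pi$ is missing or has fewer than $t_i$ points, although the layer at its parent address has at least $t_{i-1}$ points. For $i=1$, row $0$ plays the role of the parent.

Take the profile of some $\sigma\in\B_\pi$, and add $\pi$ to its set of addresses. By Proposition~\ref{prop:legal}(1) the set remains legal, since no tile is added. Insert the last letter of $\pi$ in the word of its tail, with $m=t_{i-1}$, and use the resulting words to fill the standard layout. We obtain an admissible gridded permutation of size at most $N+t_i$.

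Undoing the insertion recovers the profile of $\sigma$. By~\eqref{eq:undo} and Lemmas~\ref{lem:ratio} and~\ref{lem:tame},
\[
|\B_\pi|\binom{t_{i-1}-1}{t_i}\le W\,4^{t_i}\sum_{N'\le N+t_i}g_{N'}\le2W(4G)^{t_i}g_N.
\]
By~\eqref{eq:gain}, $\B_\pi$ has probability at most $2W2^{-N^{2/3}}$.

\smallskip
\noindent\emph{The sites have tiles.}
Fix a $z$-tiling $\varphi$. For a word $w$ of the square $z$, let $\B'_w$ be the set of tame $\sigma$ in which the layer $[w]$ has at least $t_{L-1}$ points, but no tile.

In the profile of such a $\sigma$, replace each tile present in the square $z$ by the tile that $\varphi$ prescribes, renaming the corresponding letters. Then add the tile $\varphi(w)$ to $[w]$. The resulting set of addresses is legal, because legality imposes nothing between different squares. Insert the letter of the new tile with $m=t_{L-1}$, and fill the standard layout as before.

To recover the profile we now also need the former tiles, for which there are at most $D^{3\sqrt N}$ choices. So $\B'_w$ has probability at most $2WD^{3\sqrt N}2^{-N^{2/3}}$.

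\smallskip
If a tame $\sigma$ lies in none of the sets $\B_\pi$ and $\B'_w$, then induction on the depth shows that the square $z$ is complete. There are at most $2b_J$ such sets. The probability that the square is not complete is therefore at most
\[
N2^{-3\sqrt N}+\exp\big(O(\sqrt N\log N)\big)\,2^{-N^{2/3}}\le2^{-2\sqrt N}
\]
for large $N$. All constants are independent of $z$. \qed

\section{A finite basis}
\label{sec:basis}

We do not claim that the permutations with an admissible gridding form a finitely based class. Instead, we enlarge this class by an exponentially small fraction.

\begin{defi}
Let $K$ be a large integer, fixed in the proof of Proposition~\ref{prop:basis}. The class $\U$ consists of the permutations all of whose patterns of size at most $K$ have an admissible gridding.
\end{defi}

This class is defined by excluded patterns of size at most $K$, so it is finitely based. By Lemma~\ref{lem:local}, it contains every permutation that has an admissible gridding.

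\subsection{Patterns that determine the gridding}

A \emph{row comb} is an occurrence of the pattern
\[
(p+1)\ 1\ (p+2)\ 2\ \cdots\ (2p)\ p.
\]
A \emph{column comb} is an occurrence of the inverse of the analogous pattern with $p'$ in place of $p$. An \emph{anchor} is a union of $\rho$ row combs spanning disjoint intervals of values and $\rho$ column combs spanning disjoint intervals of positions. It has at most $4\rho p$ points, and its definition involves no gridding.

Occurrences of $u_{\mathrm{row}}$ and $u_{\mathrm{col}}$ in the words of row $0$ and column $0$ are combs. So every framed permutation contains an anchor.

\begin{lem}\label{lem:anchor}
Suppose that $K\ge4\rho p+K_0$. Then every permutation of $\U$ that contains an anchor has exactly one admissible gridding.
\end{lem}

\begin{proof}
Let $X$ be an anchor in $\sigma\in\U$, and consider any admissible gridding of $X$. There are fewer than $\rho$ grid lines, so some row comb lies in a single row. Any five consecutive points of a comb contain $3142$, so each cell holds at most four of its points. The row thus has at least $p/2>D$ open cells, and must be row $0$.

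Since row $0$ is the top row, it contains the highest row comb. Its $p$ cells are decreasing, so each holds at most two points of this comb. Hence $e_i$ holds exactly the $i$-th pair. In the same way, the leftmost column comb lies in column $0$, with its $i$-th pair in $e'_i$.

Call the points of these two combs \emph{reference points}. Their cells do not depend on the gridding. Any two distinct frame cells contain reference points that form an increasing pair. Indeed, for two cells of row $0$, we use the lower half of the row comb. For two cells of column $0$, we use the left half of the column comb. In the remaining case, one cell lies below and to the left of the other.

Now let $\xi$ be any point of $\sigma$. We claim that two admissible griddings of $X\cup\{\xi\}$ put $\xi$ in the same cell. Let the two cells be $(r,c)$ and $(r',c')$. Every odd strip contains a reference point. So no odd number lies strictly between $r$ and $r'$, or between $c$ and $c'$.

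If one of the two cells is inner, then the other has positive coordinates that differ from it by at most one. It is then also inner, and the two cells are equal.

Otherwise both are frame cells. Suppose that they are distinct, and take reference points $a,a'$ in them, with $a$ below and to the left of $a'$. The point $\xi$ forms a decreasing pair with each of $a$ and $a'$. If the two cells are in different columns, then one gridding shows that $\xi$ is to the right of $a$, and the other that it is to the left of $a'$. So $\xi$ is below $a$ and above $a'$, which is impossible. The case of different rows is symmetric. This proves the claim.

Let $f(\xi)$ be the cell so determined. For every set $P$ of at most $K_0$ points, $X\cup P$ has an admissible gridding, and this gridding agrees with $f$. Taking pairs and triples for $P$ shows that $f$ is a gridding of $\sigma$. Lemma~\ref{lem:local} then shows that it is admissible. Uniqueness follows from the claim.
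\end{proof}

\subsection{Permutations without an anchor}

\begin{lem}\label{lem:bands}
Let $k\ge1$, and suppose that $K\ge K_0k^\rho$. From every $\sigma\in\U_N$ one can delete at most $\rho\lceil N/k\rceil$ points so that the rest has an admissible gridding.
\end{lem}

\begin{proof}
Cut the diagram of $\sigma$ into $k$ vertical bands, and also into $k$ horizontal bands, each with at most $\lceil N/k\rceil$ points. A \emph{guess} assigns to each grid line a band of the same direction, weakly respecting the order of the lines. There are at most $k^\rho$ guesses. Each guess determines a row and a column for every point outside the chosen bands.

Suppose that no guess gives an admissible gridding of these points. Each guess then has a witness of at most $K_0$ points: a point in a cell that is not open, three points of a cell that are not layered, or a subset given by Lemma~\ref{lem:local}.

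The union of all the witnesses has at most $K$ points, so it has an admissible gridding. Draw the lines of this gridding on the diagram of $\sigma$. The bands containing them form a guess. This guess agrees with the gridding on its own witness, which is therefore admissible. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:basis}
One can choose $K\ge4\rho p+K_0$ so that, for large $N$, at most $2^{-\eta N/2}g_N$ permutations of $\U_N$ contain no anchor.
\end{prop}

\begin{proof}
We take $K\ge|\tau_0|$, so that $\U\subseteq Av(\tau_0)$. Let $c$ be the constant of Theorem~\ref{thm:MT} for $\tau_0$. Neither $c$ nor $\eta$ depends on $K$.

Apply Lemma~\ref{lem:bands} to a permutation without an anchor. The remaining points contain no anchor, so their gridding is not framed. The permutation is determined by this remainder, together with the positions, the values and the pattern of the deleted points. By Lemmas~\ref{lem:ratio} and~\ref{lem:framed}, for $k>4\rho$ and large $N$, the number of such permutations is at most
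\[
\sum_{i\le2\rho N/k}\binom Ni^2c^i\,2^{-\eta(N-i)}g_N.
\]
If $k$ is a large enough constant, this is at most $2^{-\eta N/2}g_N$ for large $N$. We fix such a $k$, and then fix $K\ge\max(K_0k^\rho,\ |\tau_0|,\ 4\rho p+K_0)$.
\end{proof}

\section{Universality of the class $\U$}
\label{sec:proof}

\subsection{All tilings are equally likely}

By Proposition~\ref{prop:legal}(1), the tiles of a complete square $z$ form a $z$-tiling.

\begin{lem}\label{lem:uniform}
Fix $z$ and $N$. The number of framed elements of $\G_N$ in which the square $z$ is complete, and carries a given $z$-tiling $\varphi$, does not depend on $\varphi$.
\end{lem}

\begin{proof}
Suppose that the square $z$ is complete in $\sigma$. Let $H(u,v)$ hold, with $u$ a site of this square. By (R3), $u$ is not on the right side. Its right neighbor is present, and is related to $u$ by Proposition~\ref{prop:legal}(1). By (R3) again, this neighbor is $v$. The same argument applies when $v$ is in the square, and to the relation $V$. So the only relations $H$ and $V$ that involve sites of the square are those between its own neighbors.

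Now let the square carry $\varphi$, and let $\varphi'$ be another $z$-tiling. For each word $w$ of the square, move the tile layer of $[w]$ to the cell of $\varphi'(w)$, keeping its tail and renaming its letter. In each tile column, order the heads as their tails are ordered. Tile layers have no children, so this defines a filled layout of the same size.

Rule (R1) holds because $\varphi'$ respects the sets $T_q$. Rules (R2) and (R3) do not involve tiles. Rule (R4) holds by the first paragraph. The words of row $0$ and column $0$ are unchanged, so the permutation remains framed. The same operation, with $\varphi$ and $\varphi'$ exchanged, is the inverse map.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Define $\Phi_{n,N}$ as in Section~\ref{ssec:chain}. There are $N^{O(1)}$ placements of the grid lines, and admissibility can be tested in polynomial time by Lemma~\ref{lem:local}. So $\Phi_{n,N}$ is computable in polynomial time.

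By Lemma~\ref{lem:anchor}, forgetting the gridding maps the framed elements of $\G_N$ injectively into $\U_N$. Assertion (1) therefore follows from Lemmas~\ref{lem:uniform} and~\ref{lem:tiles}. With Lemma~\ref{lem:framed}, we also obtain $|\U_N|\ge g_N/2$ for large $N$.

Choose $b$ so that $n\ge2$ and $N\ge n^b$ imply both that $|z(n)|\le\alpha\log N$ and that $N$ is large enough for all our estimates. Suppose that $\A_n\ne\emptyset$, so that a $z(n)$-tiling exists. If $\Phi_{n,N}(\sigma)=\bot$, then one of three things happens: $\sigma$ has no anchor, or its unique admissible gridding is not framed, or the square $z(n)$ is not complete in that gridding. By Proposition~\ref{prop:basis}, Lemma~\ref{lem:framed} and Proposition~\ref{prop:complete}, the number of such $\sigma$ is at most
\[
\big(2^{-\eta N/2}+2^{-\eta N}+2^{-2\sqrt N}\big)g_N\le2^{-\sqrt N}|\U_N|.
\]
This proves (2). \qed

\subsection{Proofs of the corollaries}

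We extend $\Phi_{n,N}$ by sending everything outside $\U_N$ to $\bot$.

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are immediate. Assume (1), and let $\A$ be recognizable. Run the sampler for $\U$ with $N=n^b$, and apply $\Phi_{n,N}$. All elements of $\A_n$ are equally likely, and if $\A_n\neq\emptyset$ one of them is obtained with probability at least $1/4$. Keeping the first success among three attempts gives a uniform sampler.

In the almost uniform case, take $N\ge n^b$ with $2^{-\sqrt N}\le\varepsilon/2$, and sample from $\U_N$ with error $\varepsilon/2$. Applying a map cannot increase the total variation distance.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
Given a unary language in $\mathsf{NP}$, let $\A_n$ be the set of certificates of $1^n$. Run the algorithm with $N=n^b$, and accept if $\Phi_{n,N}$ returns a certificate. This never accepts wrongly. Suppose that $\A_n\neq\emptyset$, and let $\delta$ be the probability of obtaining $\bot$.

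In case (1), we have $1-\delta\ge N^{-c}-2^{-\sqrt N}$. In case (2), the entropy of the output is at most $1+\log_2|\U_N|-\delta\sqrt N$, so $\delta\le\frac12+N^{-1/2}$. In both cases, polynomially many repetitions put the language in $\mathsf{RP}$.

Now take a language in nondeterministic time $2^{O(m)}$, where $m$ is the input length. Replace each word $x$ by $1^n$, where $n$ has binary expansion $1x$. This gives a unary language in $\mathsf{NP}$. Hence the original language is decidable with one-sided error in time $2^{O(m)}$. Padding gives $\mathsf{NEXP}=\mathsf{REXP}$.
\end{proof}

\section{Examples}
\label{sec:ex}

\subsection{Other combinatorial families}

Self-avoiding walks, polyominoes, meanders, Latin squares and $1324$-avoiding permutations all form recognizable families. One uniform sampler for $\U$ would thus give an exactly uniform polynomial-time sampler for each of them. It would also produce a Hadamard matrix of order $n$ whenever one exists, and the prime factorization of $2^n+1$, in randomized time polynomial in $n$.

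\subsection{Approximate counting}

An almost uniform sampler for $\U$ would allow us to estimate $|\A_n|$ within a factor $1\pm\varepsilon$, in randomized time polynomial in $n$ and $1/\varepsilon$, for every recognizable family $\A$.

Indeed, the disjoint unions $\A_n\uplus\{0,1\}^i$, for $0\le i\le n^c+1$, form a recognizable family when indexed by a polynomial pairing of $n$ and $i$. By Corollary~\ref{cor:equiv}, we can estimate all the proportions $r_i=|\A_n|/(|\A_n|+2^i)$ with additive error $\varepsilon/100$. If $\A_n\ne\emptyset$, then some $r_i$ lies in $[\frac13,\frac12]$. Any index $i$ whose estimate lies in $[\frac14,\frac35]$ gives the required approximation of $|\A_n|=2^ir_i/(1-r_i)$. If there is no such index, we return $0$.

\end{document}
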